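# A direct proof of the Etingof–Kazhdan theorem on quantized Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Kazhdan proved that their quantization of a symmetrizable generalized Kac–Moody algebra is the Drinfeld–Jimbo quantum group, and that the classical and quantum categories $\mathcal O$ are equivalent as braided tensor categories. We give a direct proof of both statements, for every symmetrizable matrix and every Lie associator. It does not use the compatibility of quantization with duals and doubles, dequantization, or the equivalence theorem for Drinfeld–Yetter modules.

## 1. Statements and background

Let $k$ be a field of characteristic zero. Put $\Lambda=k[[\hbar]]$, $q=e^{\hbar/2}$ and $\kappa=q-q^{-1}$. The sign $\equiv$ means congruence modulo $\hbar$. If $z=\hbar^m z'$ with $z'\not\equiv0$, the *leading term* of $z$ is $z'$ modulo $\hbar$. Tensor products of $\hbar$-adically complete algebras are completed.

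### 1.1. The Lie bialgebra

Let $A$ be any symmetrizable $n\times n$ matrix over $k$. Let $\mathfrak g=\mathfrak g(A)=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, with its nondegenerate invariant form [K, Ch. 1–2]. Put $\mathfrak b_\pm=\mathfrak h\oplus\mathfrak n_\pm$ and $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$.

Let $t_i\in\mathfrak h$ correspond to $\alpha_i$ under the form; it is $d_ih_i$ in [EK6]. Scale the generators so that $[e_i,f_j]=\delta_{ij}t_i$ and $(e_i,f_j)=\delta_{ij}$. The algebra $\mathfrak g$ is presented by these brackets, the brackets with $\mathfrak h$, and the relations of $\mathfrak n_+$ and $\mathfrak n_-$. The assignment $e_i\mapsto f_i$ extends to an isomorphism $\mathfrak n_+\to\mathfrak n_-$.

The Casimir tensor is $\Omega=\Omega_0+\Omega_++\Omega_-$. Here $\Omega_0\in\mathfrak h\otimes\mathfrak h$, $\Omega_+=\sum_a e^a\otimes f^a$ for dual homogeneous bases of $\mathfrak n_\pm$, and $\Omega_-$ is the flip of $\Omega_+$.

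The standard cobracket has $\delta(\mathfrak h)=0$, $\delta e_i=\frac12e_i\wedge t_i$ and $\delta f_i=\frac12f_i\wedge t_i$. It is defined by a Manin triple, so

$$(\delta x,\,y\otimes z)=\pm(x,[y,z])\qquad(x\in\mathfrak n_\pm,\ y,z\in\mathfrak n_\mp).\tag{1}$$

### 1.2. The Drinfeld–Jimbo algebra

Let $T$ be the free $\Lambda$-algebra on $\theta_1,\dots,\theta_n$, graded by $\deg\theta_i=\alpha_i$. For a word $\mathbf i=(i_1,\dots,i_m)$ write $\theta_{\mathbf i}=\theta_{i_1}\cdots\theta_{i_m}$, and similarly for other families of elements. Define a symmetric bilinear form on $T$ by

$$b(\theta_{\mathbf i},\theta_{\mathbf j})=b_{\mathbf{ij}}=\sum_\sigma\ \prod_{s<t,\ \sigma(s)>\sigma(t)}q^{-(\alpha_{j_s},\alpha_{j_t})}.\tag{2}$$

The sum runs over the bijections $\sigma$ with $i_{\sigma(s)}=j_s$ for all $s$. Let $\mathrm{Rad}$ be the radical of $b$. Each graded piece of $T/\mathrm{Rad}$ is free of finite rank.

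For a set $C$ of positions in $\mathbf j$, let $c(C)$ be the sum of $(\alpha_{j_s},\alpha_{j_t})$ over $s<t$ with $s\notin C$ and $t\in C$. Put
$$\nabla\theta_{\mathbf j}=\sum_Cq^{-c(C)}\,\theta_{\mathbf j|C}\otimes\theta_{\mathbf j|C^c},$$
and write $\nabla x=\sum x'\otimes x''$. Sorting the bijections in (2) by the preimage $C$ of an initial segment gives

$$b(yz,x)=\sum b(y,x')\,b(z,x'').\tag{3}$$

Hence $\mathrm{Rad}$ is an ideal and $\nabla\mathrm{Rad}\subset\mathrm{Rad}\otimes T+T\otimes\mathrm{Rad}$.

Put $K_i=q^{t_i}$, and $K_\beta=\prod K_i^{m_i}$ for $\beta=\sum m_i\alpha_i$. The *Drinfeld–Jimbo algebra* $\mathcal U$ is the complete separated $\Lambda$-algebra generated by $\mathfrak h,E_i,F_i$ with the relations

$$[h,h']=0,\qquad[h,E_i]=\alpha_i(h)E_i,\qquad[h,F_i]=-\alpha_i(h)F_i,\tag{4}$$

$$[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/\kappa,\tag{5}$$

$$x(E)=x(F)=0\qquad(x\in\mathrm{Rad}).\tag{6}$$

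The elements of $\mathfrak h$ are primitive, and

$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i.\tag{7}$$

Formulas (4) and (7) alone imply

$$\Delta x(E)=\sum x'(E)\otimes K_{\deg x'}\,x''(E),\qquad\Delta^{op}x(F)=\sum x'(F)\otimes K_{\deg x'}^{-1}\,x''(F).\tag{8}$$

Define $\mathcal U_+$ and $\mathcal U_-$ in the same way, using only $\mathfrak h,E_i$ and only $\mathfrak h,F_i$ respectively.

These are the algebras of [EK6]. In height $m$, the form $B$ used there is $B(q^hx(E),q^{h'}y(E))=q^{-(h,h')}\kappa^{-m}b(x,y)$, so its kernel is generated by $\mathrm{Rad}$. The algebra $\mathcal U$ is the usual presentation of the reduced quantum double of $\mathcal U_+$; see also §6.

The *standard $R$-matrix* is

$$R^{st}=q^{\Omega_0}\sum_{\beta\in Q_+}\Theta_\beta,\qquad\Theta_\beta=\kappa^{\operatorname{ht}\beta}\sum_ax_a(E)\otimes x^a(F),$$

where $x_a,x^a$ are $b$-dual bases of $(T/\mathrm{Rad})_\beta[\hbar^{-1}]$. We will see that $\Theta_\beta$ has no pole in $\hbar$. As the canonical element of the double [D1, §13], $R^{st}$ satisfies the quasitriangularity identities, read degree by degree:

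$$R\Delta=\Delta^{op}R,\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12}.\tag{9}$$

### 1.3. The two theorems

A *quantization* of a Lie bialgebra $\mathfrak l$ is a topologically free Hopf algebra $H$ over $\Lambda$ with $H/\hbar H=U(\mathfrak l)$, such that $(\Delta-\Delta^{op})/\hbar$ induces $\delta$ on $\mathfrak l$.

A *quantization functor* assigns to every $\mathfrak l$ a quantization $\mathsf Q(\mathfrak l)$ on the module $U(\mathfrak l)[[\hbar]]$, subject to two conditions.

- **(Q1)** For every morphism $\varphi$ of Lie bialgebras, $U(\varphi)[[\hbar]]$ is a morphism of Hopf algebras.
- **(Q2)** Replacing $\delta$ by $c\delta$, with $c\in k$, replaces $\hbar$ by $c\hbar$ in the structure maps.

The Etingof–Kazhdan functor has these properties, because its structure maps are universal formulas in the bracket and $\hbar\delta$ [EK2, Theorem 1.2(i)].

**Theorem A.** *For every quantization functor $\mathsf Q$ there is an isomorphism of Hopf algebras $\mathcal U\to\mathsf Q(\mathfrak g)$. It is the identity on $\mathfrak h$ and modulo $\hbar$, and it identifies $\mathcal U_\pm$ with $\mathsf Q(\mathfrak b_\pm)$. The image of $R^{st}$ is the unique quasitriangular structure of the form $q^{\Omega_0}+\sum_{\beta>0}R_\beta$ with $R_\beta$ of bidegree $(\beta,-\beta)$.*

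The quasitriangular structure considered in [EK6] has this form.

Next, consider $\Lambda$-modules $V=\bigoplus_{\lambda\in\mathfrak h^*[[\hbar]]}V_\lambda$ in which each $V_\lambda$ is free of finite rank and the weights lie in finitely many cones $\mu-Q_+$. Let $\mathcal O$ be the category of $\mathfrak g$-modules with such a weight decomposition, and $\mathcal O_\hbar$ the analogous category for the generators and relations of $\mathcal U$. In [EK6] the direct sum is $\hbar$-adically completed, which gives equivalent categories.

Fix a Lie associator $\Phi$. By its defining identities [D3], it makes $\mathcal O$ a braided tensor category $\mathcal O_\Phi$. The associativity constraint is $\Phi(\hbar\Omega_{12},\hbar\Omega_{23})=1+O(\hbar^2)$, and the braiding is $c=\mathrm{flip}\circ q^\Omega$. Also $\Phi(x,y)=1$ whenever $x$ and $y$ commute.

**Theorem B.** *There is a braided tensor equivalence $\mathcal O_\Phi\to(\mathcal O_\hbar,R^{st})$ that is the identity on the underlying graded $\Lambda$-modules. It takes the Verma module and the irreducible module of highest weight $\mu$ to their quantum counterparts.*

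### 1.4. Earlier proofs, and what is new

For the Etingof–Kazhdan functor, these are the main results of [EK6], namely Theorems 3.4, 3.7 and 4.2. In finite type, the equivalence on finite-dimensional modules is due to Drinfeld [D2]. Kazhdan and Lusztig [KL] gave another proof, whose normalizations involve hypergeometric identities; see [NT]. Varchenko [V] proved the Drinfeld–Kohno theorem for Verma and integrable modules using integral formulas.

In full generality, the only route I know is that of [EK6]. Beyond the construction of the quantization functor, it rests on two general theorems.

1. Quantization commutes with duals and doubles in infinite dimension. Enriquez and Geer [EG] proved this using props and the invertibility of quantization.
2. The Drinfeld–Yetter modules over any Lie bialgebra are equivalent to those over its quantization. In [EK6, Theorem 4.1] the inverse functor comes from the Grothendieck–Teichmüller action. Appel and Toledano Laredo [AT] gave another proof, using props.

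**What is new is a proof that needs neither theorem, and no result of [EK6].** We prove Theorem B first, directly from the associator and without quantizing any Lie bialgebra. One projection identity, (11), forces the transported braiding to be triangular. Its matrix coefficients give the generators, the relations and flatness, and the inverse functor is given by an explicit formula. Theorem A then needs only (Q1) and (Q2).

Several ingredients are borrowed.

- The twist in Lemma 1 is Ševera's construction [S, Remark 1 and Example 3], which simplifies that of [EK1]. We prove what we need of it.
- Reading generators off an $R$-matrix is the idea of [FRT].
- Formula (2) is the quantum symmetrizer; see [R].
- The modules $P(\mu)$ in §4 are truncated projectives as in [RW].
- Finding skew-primitive generators by functoriality follows [EK6], though we construct and normalize them differently.
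- Enriquez [E] used Lie bialgebra duality, as in (1), to control quantum relations.

## 2. A triangular $R$-matrix on $\mathcal O$

For $X\in\mathcal O$, let $\mathrm{pr}:X\to\overline X=X/\mathfrak n_-X$ be the projection. Every term of $\Omega_\pm$ has a factor in $\mathfrak n_-$, so $(\mathrm{pr}\otimes\mathrm{pr})\Omega=\Omega_0(\mathrm{pr}\otimes\mathrm{pr})$. Since $\mathfrak h$ is abelian, it follows that

$$\mathrm{pr}^{\otimes3}\circ\Phi=\mathrm{pr}^{\otimes3},\qquad\mathrm{pr}^{\otimes2}\circ c=\mathrm{flip}\circ q^{\Omega_0}\circ\mathrm{pr}^{\otimes2}.\tag{10}$$

Let $M\in\mathcal O$ be the Verma module of highest weight $0$, with generator $w$. It is free of rank one over $U(\mathfrak n_-)\otimes\Lambda$. Hence $v\mapsto\mathrm{pr}(w\otimes v)$ is a natural isomorphism $V\to\overline{M\otimes V}$, which we use as an identification.

Define morphisms $\iota:M\to M\otimes M$ and $\varepsilon:M\to\Lambda$ by $\iota w=w\otimes w$ and $\varepsilon w=1$. They make $M$ a coalgebra in $\mathcal O_\Phi$, because $\Omega(w\otimes w)=0$.

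Suppressing associators by Mac Lane's coherence theorem, put

$$j_{V,W}=(1\otimes c_{M,V}\otimes1)(\iota\otimes1\otimes1):\ M\otimes(V\otimes W)\to(M\otimes V)\otimes(M\otimes W).$$

The map $(\mathrm{pr}\otimes\mathrm{pr})\,j_{V,W}$ factors through $\overline{M\otimes(V\otimes W)}$. It therefore defines a natural, weight-preserving, $\Lambda$-linear endomorphism $J_{V,W}$ of $V\otimes W$.

**Lemma 1.** *The map $J$ is invertible, equals $1$ if either argument is the unit object, and satisfies*
$$(J_{V,W}\otimes1)J_{V\otimes W,X}=(1\otimes J_{W,X})J_{V,W\otimes X}\,\Phi.$$
*The operator $R=J_{21}\,q^\Omega J^{-1}$ equals $1+\hbar(\frac12\Omega_0+\Omega_+)+O(\hbar^2)$, and*

$$(1\otimes\mathrm{pr})\,R_{V,X}=q^{\Omega_0}(1\otimes\mathrm{pr}).\tag{11}$$

*Proof.* We have $\Omega(w\otimes v)=\sum f^aw\otimes e^av$ and $\mathrm{pr}(f^aw\otimes z)=-\mathrm{pr}(w\otimes f^az)$. Hence $J=1-\frac\hbar2\Omega_++O(\hbar^2)$. This gives invertibility and the expansion of $R$. The statement about the unit object is the counit axiom for $M$.

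There are two ways of using $j$ twice to map $M\otimes V\otimes W\otimes X$ to $(M\otimes V)\otimes(M\otimes W)\otimes(M\otimes X)$. They agree, by coassociativity and naturality of the braiding. Indeed, each splits $M$ into three copies, braids the second past $V$, and braids the third past $V\otimes W$. When associators are restored, this equality contains $\Phi_{V,W,X}$ on the source and $\Phi_{M\otimes V,M\otimes W,M\otimes X}$ on the target. The latter disappears by (10), which proves the identity for $J$.

Under our identification, $\mathrm{pr}:X\to\overline X$ is induced by $\varepsilon\otimes1:M\otimes X\to X$. By the counit axiom, $(1\otimes\mathrm{pr})J_{V,X}$ is therefore induced by the rebracketing $M\otimes(V\otimes X)\to(M\otimes V)\otimes X$. Likewise $(\mathrm{pr}\otimes1)J_{X,V}\,c_{V,X}$ is induced by
$$(c_{M,X}\otimes1)(1\otimes c_{V,X})=c_{M\otimes V,X}.$$
So (10) gives
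$$(\mathrm{pr}\otimes1)J_{X,V}\,c_{V,X}=\mathrm{flip}\circ q^{\Omega_0}(1\otimes\mathrm{pr})J_{V,X},$$
which is (11). ∎

Let $V\boxtimes W$ be the $\Lambda$-module $V\otimes W$ with the $\mathfrak g$-action conjugated by $J_{V,W}$. By Lemma 1, $J$ identifies $\mathcal O_\Phi$ with the braided tensor category $(\mathcal O,\boxtimes)$, whose associator is trivial and whose braiding is $\mathrm{flip}\circ R$. The hexagon axioms become

$$R_{V\boxtimes W,X}=R_{13}R_{23},\qquad R_{V,W\boxtimes X}=R_{13}R_{12}.\tag{12}$$

**Lemma 2.** *For $v\in V_\lambda$ and $z\in W_\mu$,*
$$R(v\otimes z)\in q^{(\lambda,\mu)}v\otimes z+\bigoplus_{\beta>0}V_{\lambda+\beta}\otimes W_{\mu-\beta}.$$

*Proof.* Since $\overline M=\Lambda w$, identity (11) gives
$$R(v\otimes w)=v\otimes w+\sum_av_a\otimes m_a,$$
with $v_a\in V_{\lambda+\beta_a}$, $m_a\in M_{-\beta_a}$ and $\beta_a>0$.

For $m\in M$ define $\pi_m:W\to\overline{M\boxtimes W}$ by $\pi_m(z)=\mathrm{pr}(m\otimes z)$. The map $J$ identifies the target with $\overline{M\otimes W}=W$, and then $\pi_w\equiv1$. So $\pi_w$ is a weight-preserving isomorphism.

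Apply (11) with $X=M\boxtimes W$ to $v\otimes w\otimes z$, and use (12). The result is

$$(1\otimes\pi_w)R(v\otimes z)=q^{(\lambda,\mu)}v\otimes\pi_w(z)-\sum_a(1\otimes\pi_{m_a})R(v_a\otimes z).\tag{13}$$

Each $\pi_{m_a}$ strictly lowers weights, and only finitely many weights of $V$ lie in $\lambda+Q_+$. The lemma follows by descending induction on $\lambda$. ∎

## 3. Generators and relations from $R$

Let $M^\vee$ be the graded dual of $M$, with $\mathfrak g$ acting through the anti-involution that exchanges $e_i$ with $f_i$ and fixes $\mathfrak h$. Let $u\in M^\vee_0$ be dual to $w$. The weight space $M_{-\alpha_i}$ has basis $w_i=f_iw$. Dually, $e_i:M^\vee_{-\alpha_i}\to\Lambda u$ is an isomorphism.

Define an operator $E_i$ on every $V\in\mathcal O$ by

$$R(v\otimes w)=v\otimes w+\kappa\sum_iK_i^{-1}E_iv\otimes w_i+\cdots,\tag{14}$$

where the omitted terms lie in $V\otimes M_{-\beta}$ with $\operatorname{ht}\beta\ge2$. The expansion in Lemma 1 shows that $E_i$ is well defined and that $E_i\equiv e_i$.

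There is thus a unique $u_i\in M^\vee_{-\alpha_i}$ with $E_iu_i=u$. Using Lemma 2, define $F_i$ by

$$R(u_i\otimes v)=u_i\otimes K_i^{-1}v+\kappa\,u\otimes F_iv.\tag{15}$$

Again $F_i\equiv f_i$. Computing the coefficient of $u\otimes w_i$ in $R(u_i\otimes w)$ from both (14) and (15) gives $F_iw=w_i$.

Since $R$ is natural and preserves weights, $E_i$ and $F_i$ commute with all morphisms of $\mathcal O$ and satisfy (4).

**Lemma 3.** *These operators act on $V\boxtimes W$ by (7), and they satisfy (5).*

*Proof.* By (14) and Lemma 2, the coefficient of $w_i$ in $R_{13}R_{23}(v\otimes z\otimes w)$ is
$$\kappa\,(K_i^{-1}E_iv\otimes z+K_i^{-1}v\otimes K_i^{-1}E_iz).$$
By (15) and Lemma 2, the coefficient of $u$ in $R_{13}R_{12}(u_i\otimes v\otimes z)$ is
$$\kappa\,(F_iv\otimes z+K_i^{-1}v\otimes F_iz).$$
Together with (12), these give (7).

The operator $F_j$ commutes with the morphism $\mathrm{flip}\circ R$. Hence
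$$R(F_jv\otimes w+K_j^{-1}v\otimes w_j)=(1\otimes F_j+F_j\otimes K_j^{-1})R(v\otimes w).$$
Comparing coefficients of $w_i$ gives
$$\kappa K_i^{-1}E_iF_j+\delta_{ij}K_i^{-2}=\delta_{ij}+\kappa\,q^{(\alpha_i,\alpha_j)}F_jK_i^{-1}E_i=\delta_{ij}+\kappa K_i^{-1}F_jE_i.$$
This is (5). ∎

**Lemma 4.** *The relations (6) hold on every $V\in\mathcal O$, and $x\mapsto x(F)w$ is an isomorphism $T/\mathrm{Rad}\to M$.*

*Proof.* Fix $\beta$ of height $m\ge1$. All words below have degree $\beta$. We use two facts.

- The vectors $F_{\mathbf j}w$ span $M_{-\beta}$, by Nakayama's lemma.
- A vector of $M^\vee_{-\beta}$ killed by all $E_{\mathbf j}$ is zero. Otherwise its leading term would be a nonzero functional vanishing on all $f_{\mathbf j}w$.

The number $N=\sum_{s<t}(\alpha_{i_s},\alpha_{i_t})$ depends only on $\beta$. Put
$$u_{\mathbf i}=u_{i_1}\otimes\cdots\otimes u_{i_m},\qquad w_{\mathbf i}=w_{i_m}\otimes\cdots\otimes w_{i_1},$$
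noting the reversed order in $w_{\mathbf i}$. Write $[y]$ for "the coefficient of $y$ in". Iterating (7) gives

$$E_{\mathbf j}u_{\mathbf i}=b_{\mathbf{ij}}\,u^{\otimes m},\qquad[w_{\mathbf i}]\,F_{\mathbf j}w^{\otimes m}=q^Nb_{\mathbf{ij}}.\tag{16}$$

Indeed, in each contributing term the $s$-th letter of $\mathbf j$ acts on the factor labelled $i_{\sigma(s)}$, for some $\sigma$ as in (2). In the first formula, the $K$'s contribute $q^{-(\alpha_{j_s},\alpha_{j_t})}$ for each inversion of $\sigma$. In the second, they contribute $q^{(\alpha_{j_s},\alpha_{j_t})}$ for each non-inversion.

Iterating (12), and using (14) and (15), gives

$$[u^{\otimes m}]\,R(u_{\mathbf i}\otimes v)=\kappa^mF_{\mathbf i}v,\qquad[w_{\mathbf i}]\,R(v\otimes w^{\otimes m})=\kappa^mq^NK_\beta^{-1}E_{\mathbf i}v.\tag{17}$$

Here we used $K_{i_1}^{-1}E_{i_1}\cdots K_{i_m}^{-1}E_{i_m}=q^NK_\beta^{-1}E_{\mathbf i}$.

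The universal property of $M$ gives a morphism $\phi:M\to M^{\boxtimes m}$ with $\phi(w)=w^{\otimes m}$. Dually, there is a morphism $\psi:(M^\vee)^{\boxtimes m}\to M^\vee$ with $\psi(u^{\otimes m})=u$. Let $x=\sum c_{\mathbf i}\theta_{\mathbf i}\in T_\beta$.

*The relations for $E$.* Write the component of $R(v\otimes w)$ in $V\otimes M_{-\beta}$ as $\sum_{\mathbf j}v_{\mathbf j}\otimes F_{\mathbf j}w$. Apply $1\otimes\phi$ and take the coefficients of the $w_{\mathbf i}$. Naturality, (16) and (17) give

$$\kappa^mK_\beta^{-1}x(E)v=\sum_{\mathbf j}b(x,\theta_{\mathbf j})\,v_{\mathbf j}.\tag{18}$$

So $x(E)=0$ if $x\in\mathrm{Rad}$.

*The relations for $F$.* Suppose $x\in\mathrm{Rad}$ and put $y=\sum c_{\mathbf i}u_{\mathbf i}$. By (16), every $E_{\mathbf j}$ kills $\psi(y)$, so $\psi(y)=0$. By (17) and naturality,
$$\kappa^mx(F)v=[u]\,R(\psi(y)\otimes v)=0.$$

*The isomorphism.* We already know that the map is surjective. If $x(F)w=0$, then $x(F)w^{\otimes m}=0$ by applying $\phi$. Hence $x\in\mathrm{Rad}$ by (16). ∎

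**Corollary 5.** *We have $\mathcal U/\hbar\,\mathcal U=U(\mathfrak g)$ and $\mathcal U_\pm/\hbar\,\mathcal U_\pm=U(\mathfrak b_\pm)$.*

*Proof.* By Lemma 4, the image of $\mathrm{Rad}$ in $T/\hbar T$ is the kernel of $T/\hbar T\to U(\mathfrak n_-)\cong U(\mathfrak n_+)$. So (4)–(6) reduce to presentations of these enveloping algebras. ∎

## 4. Proof of Theorem B

Lemmas 3 and 4 define a strict tensor functor $\Psi:(\mathcal O,\boxtimes)\to\mathcal O_\hbar$. It is the identity on underlying modules and maps. We show that it is an isomorphism of categories and that it respects the braidings.

Let $S$ be a finite union of cones, and let $\mu\in S$. The set $D=\{\beta\in Q_+:\mu+\beta\in S\}$ is finite, and its complement in $Q_+$ is stable under adding elements of $Q_+$.

Let $P(\mu)$ be the $\mathfrak g$-module over $\Lambda$ generated by a vector $p$ of weight $\mu$, with the relations $U(\mathfrak n_+)_\beta\,p=0$ for $\beta\notin D$. By the Poincaré–Birkhoff–Witt theorem,
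$$P(\mu)\cong U(\mathfrak n_-)\otimes\bigoplus_{\beta\in D}U(\mathfrak n_+)_\beta\otimes\Lambda,$$
so $P(\mu)\in\mathcal O$. If $V\in\mathcal O$ has weights in $S$, every $v\in V_\mu$ is the image of $p$ under a unique morphism $P(\mu)\to V$. The same holds on the quantum side.

**Lemma 6.** *If $V\in\mathcal O_\hbar$ has weights in $S$ and $v\in V_\mu$, there is a unique morphism $\tilde v:\Psi P(\mu)\to V$ with $\tilde v(p)=v$.*

*Proof.* Define
$$\mathrm{ev}_v:(T/\mathrm{Rad})\otimes\bigoplus_{\beta\in D}(T/\mathrm{Rad})_\beta\to V,\qquad y\otimes x\mapsto y(F)x(E)v.$$
By Lemma 4, $\mathrm{ev}_p$ is an isomorphism modulo $\hbar$, and hence an isomorphism on each weight space. So $\tilde v$ must equal $\mathrm{ev}_v\circ\mathrm{ev}_p^{-1}$.

This map clearly commutes with $\mathfrak h$ and the $F_i$. To compute $E_i\,y(F)x(E)v$, move $E_i$ past $y(F)$ using (4) and (5), and discard terms whose $E$-degree is outside $D$. This rule is the same for $v$ as for $p$. So the map also commutes with the $E_i$. ∎

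**The inverse functor.** Let $V\in\mathcal O_\hbar$ have weights in $S$. For $v\in V_\mu$ and $x\in U(\mathfrak g)$, define
$$x\cdot v=\tilde v(xp).$$
The uniqueness in Lemma 6 shows that this is linear in $v$ and has two further properties.

1. It commutes with all morphisms of $\mathcal O_\hbar$ between modules with weights in $S$.
2. If $V=\Psi V'$, it is the original action on $V'$. This is because $\tilde v$ is then the $\mathfrak g$-morphism with $p\mapsto v$.

Apply these properties to the morphism $\tilde v$. They give $x\cdot(y\cdot v)=x\cdot\tilde v(yp)=\tilde v(xyp)=(xy)\cdot v$. So the formula makes $V$ an object $V'$ of $\mathcal O$, and each $\tilde v$ is a $\mathfrak g$-morphism into $V'$.

Each $\tilde v$ is therefore a $\mathcal U$-morphism into both $V$ and $\Psi V'$. Evaluating on $E_ip$ and $F_ip$ shows that $V=\Psi V'$. Together with properties 1 and 2, this proves that $\Psi$ is bijective on objects with weights in $S$ and on morphisms between them. As $S$ is arbitrary, $\Psi$ is an isomorphism of categories.

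**The braiding.** Invert $\hbar$ for this paragraph. Put $x=x_a$ in (18), tensor with $x^a(F)w$, and sum over $a$ and $\beta$. This gives
$$R^{st}(v\otimes w)=R(v\otimes w).$$
Comparing (11) with (15) gives $\mathrm{pr}\circ F_i=0$, so $R^{st}$ also satisfies (11). It satisfies (12) by (9). Hence $R^{st}$ obeys the same recursion (13) as $R$, with the same $v_a$ and $m_a$. Descending induction on $\lambda$ gives $R^{st}=R$ on every $V\otimes W$.

In particular, $\Theta_\beta(p\otimes w)$ has no pole in $\hbar$. Choosing $S$ to contain $\mu+\beta$, and using the isomorphisms $\mathrm{ev}_p$ and $\mathrm{ev}_w$, we see that $\Theta_\beta$ has no pole either.

**Highest weight modules.** For $S=\mu-Q_+$, the module $P(\mu)$ is the classical Verma module. The quantum Verma module is spanned by $T/\mathrm{Rad}$ acting on its generator through the $F_i$, and it maps onto $\Psi P(\mu)$. Since $\mathrm{ev}_p$ is bijective, this map is an isomorphism.

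On either side, the irreducible module is the quotient of the Verma module by its largest graded submodule with zero weight-$\mu$ space. Equivalently, it is the smallest nonzero torsion-free quotient, that is, the smallest nonzero quotient within the category. The functor $\Psi$ preserves this description. Theorem B is proved. ∎

## 5. Proof of Theorem A

We use the fact that the primitive elements of $U(\mathfrak l)$ are those of $\mathfrak l$. We also use the following observation, proved by successively subtracting multiples of $X$.

> $(*)$ Let $C$ be a submodule of a topologically free $\Lambda$-module. If all leading terms of elements of $C$ lie on one line, and $X\in C$ has $X\not\equiv0$, then $C=\Lambda X$.

Fix a quantization functor $\mathsf Q$. By (Q2) with $c=0$, the Hopf algebra $\mathsf Q(\mathfrak l)$ is undeformed when $\delta=0$. By (Q1) applied to scaling automorphisms, a $\mathbb Z^r$-grading of the Lie bialgebra $\mathfrak l$ is respected by the structure maps of $\mathsf Q(\mathfrak l)$.

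Suppose $\mathfrak l$ is graded by $\mathbb Z_{\ge0}^r$, and let $H=\mathsf Q(\mathfrak l)$. For $d\ne0$ put
$$C_d=\{X\in H_d:\ \Delta X-1\otimes X\in H_d\otimes H_0\}.$$
Since $U(\mathfrak l)$ is cocommutative, the leading terms of elements of $C_d$ are primitive, so they lie in $\mathfrak l_d$. Thus $(*)$ applies to $C_d$ whenever $\dim\mathfrak l_d=1$.

Let $\mathfrak a$ be a finite-dimensional abelian Lie algebra, with $\gamma\in\mathfrak a^*$ and $\tau\in\mathfrak a$. Define a Lie bialgebra $\mathfrak s(\mathfrak a,\gamma,\tau)=\mathfrak a\oplus kx$ by
$$[h,x]=\gamma(h)x,\qquad\delta h=0,\qquad\delta x=\tfrac12x\wedge\tau\qquad(h\in\mathfrak a).$$
Grade it by $\deg\mathfrak a=0$ and $\deg x=1$.

**Lemma 7.** *If $\gamma$ and $\tau$ are nonzero, then $H=\mathsf Q(\mathfrak s(\mathfrak a,\gamma,\tau))$ contains an element $X\equiv x$ of degree one with*
$$[h,X]=\gamma(h)X,\qquad\Delta X=X\otimes q^\tau+1\otimes X.$$

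*Proof.* **Step 1: the formulas hold with deformed parameters.** In this step $\gamma$ and $\tau$ may be zero. On $H_1$ write $\Delta=\Delta_{01}+\Delta_{10}$ according to bidegree. Write $\Delta_{01}x=\sum x_{(-1)}\otimes x_{(0)}$, and let $\mathsf S$ be the antipode of $H_0=U(\mathfrak a)[[\hbar]]$. Put $X=\sum\mathsf S(x_{(-1)})x_{(0)}$, the usual projection onto coinvariants. Then $X\equiv x$, and
$$\Delta_{01}X=\sum\mathsf S(x_{(-2)})x_{(-1)}\otimes\mathsf S(x_{(-3)})x_{(0)}=1\otimes X.$$
So $C_1=\Lambda X$ by $(*)$.

The module $C_1$ is stable under $\operatorname{ad}\mathfrak a$. Hence $[h,X]=\gamma'(h)X$ for some $\gamma'\in\mathfrak a^*[[\hbar]]$.

Coassociativity in degree $(0,1,0)$ gives $\Delta_{10}X\in C_1\otimes H_0$, say $\Delta_{10}X=X\otimes G$. In degree $(1,0,0)$ it shows that $G$ is grouplike. Since $G\equiv1$, taking its logarithm gives $G=q^{\tau'}$ with $\tau'\in\mathfrak a[[\hbar]]$. The classical limit gives $\gamma'\equiv\gamma$ and $\tau'\equiv\tau$.

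**Step 2: naturality.** Let $\varphi:\mathfrak a_1\to\mathfrak a_2$ be linear, with $\gamma_2\varphi=\gamma_1$ and $\varphi\tau_1=\tau_2$. It extends, by $x\mapsto x$, to a morphism of Lie bialgebras. By (Q1), $\gamma_2'\varphi=\gamma_1'$ and $\varphi\tau_1'=\tau_2'$.

Applying this to $\mathfrak a\to\mathfrak a/\ker\gamma$ and to $k\tau\to\mathfrak a$ gives
$$\gamma'=\xi\gamma,\qquad\tau'=\eta\tau,\qquad\text{with }\xi,\eta\in1+\hbar\Lambda.$$
It remains to prove that $\xi=\eta=1$.

**Step 3: one special case.** Take $\mathfrak a=k^2$, with $\gamma$ the first coordinate and $\tau=(0,1)$. Replacing $\tau$ by $2\tau$ doubles $\delta$. By (Q2), it replaces $\xi(\hbar),\eta(\hbar)$ by $\xi(2\hbar),\eta(2\hbar)$. By Step 2 with $\varphi=\operatorname{diag}(1,2)$, it leaves them unchanged. So both series are constant, and equal to $1$.

**Step 4: the general case.** Let $(\mathfrak a_1,\gamma_1,\tau_1)$ be the given datum and $(\mathfrak a_2,\gamma_2,\tau_2)$ the datum of Step 3. Regard both as data on $\mathfrak a=\mathfrak a_1\oplus\mathfrak a_2$, extending each $\gamma_i$ by zero. By Step 2 this does not change $\xi_i$ or $\eta_i$.

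Let $\mathfrak l$ be the semidirect product of $\mathfrak a$ with the free Lie algebra on $x_1,x_2$, where $x_i$ has weight $\gamma_i$. The formulas $\delta\mathfrak a=0$ and $\delta x_i=\frac12x_i\wedge\tau_i$ respect the defining relations, so they extend to a cocycle. The co-Jacobi identity holds on generators. Thus $\mathfrak l$ is a $\mathbb Z_{\ge0}^2$-graded Lie bialgebra.

Put $x_3=[x_1,x_2]$, $\gamma_3=\gamma_1+\gamma_2$ and $\tau_3=\tau_1+\tau_2$. Since $\gamma_1(\tau_2)=\gamma_2(\tau_1)=0$, we have $\delta x_3=\frac12x_3\wedge\tau_3$. Step 1, applied to the three subbialgebras $\mathfrak a\oplus kx_i$, gives elements $X_1,X_2,X_3\in\mathsf Q(\mathfrak l)$.

By Step 2, $\gamma_1'(\tau_2')=\gamma_2'(\tau_1')=0$. Therefore
$$\Delta[X_1,X_2]=[X_1,X_2]\otimes q^{\tau_1'+\tau_2'}+1\otimes[X_1,X_2].$$
Both $[X_1,X_2]$ and $X_3$ lie in $C_{(1,1)}$ and reduce to $x_3$. By $(*)$ they are proportional. Comparing their weights and coproducts gives
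$$\xi_3(\gamma_1+\gamma_2)=\xi_1\gamma_1+\gamma_2,\qquad\eta_3(\tau_1+\tau_2)=\eta_1\tau_1+\tau_2.$$
By linear independence, $\xi_1=\xi_3=1$ and $\eta_1=\eta_3=1$. ∎

**Proposition 8.** *Let $H$ be a quantization of $\mathfrak g$. Suppose it contains a primitive lift of $\mathfrak h$ and elements $E_i\equiv e_i$, $F_i\equiv f_i$ satisfying (4) and (7). After each $F_i$ is multiplied by a scalar in $1+\hbar\Lambda$, these elements define an isomorphism of Hopf algebras $\mathcal U\to H$.*

*Proof.* Suppose that $y\in H$ is nonzero of weight $\beta$, and that $\Delta y=y\otimes q^h+q^{h'}\otimes y$ with $h,h'\in\mathfrak h$. Its leading term $y_0$ is primitive. Computing $(\Delta-\Delta^{op})/\hbar$ then gives

$$0\ne y_0\in\mathfrak g_\beta,\qquad\delta y_0=\tfrac12\,y_0\wedge(h-h').\tag{19}$$

*Relation (5).* By (4) and (7), the element $y=[E_i,F_j]$ satisfies $\Delta y=y\otimes K_i+K_j^{-1}\otimes y$. If $i\ne j$, then $\mathfrak g_{\alpha_i-\alpha_j}=0$, so $y=0$.

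For $i=j$, consider all solutions of this coproduct equation that have weight zero. Since $\delta(\mathfrak h)=0$, (19) puts their leading terms in $kt_i$. One solution is $(K_i-K_i^{-1})/\kappa\equiv t_i$. By $(*)$, $[E_i,F_i]$ is a multiple of it, and the scalar is $\equiv1$. Rescaling $F_i$ gives (5).

*Relation (6).* Suppose $x\in\mathrm{Rad}_\beta$ has $x(E)\ne0$, with $\operatorname{ht}\beta$ minimal. Then $\operatorname{ht}\beta\ge2$, since $b$ is nondegenerate in lower heights. By (8), minimality, and the inclusion $\nabla\mathrm{Rad}\subset\mathrm{Rad}\otimes T+T\otimes\mathrm{Rad}$, the element $y=x(E)$ satisfies
$$\Delta y=y\otimes K_\beta+1\otimes y.$$
By (19), $\delta y_0$ is orthogonal to $\mathfrak n_-\otimes\mathfrak n_-$. By (1), $y_0$ is then orthogonal to $[\mathfrak n_-,\mathfrak n_-]\supset\mathfrak g_{-\beta}$. This contradicts the nondegeneracy of the form. The same argument, with the second formula of (8), gives $x(F)=0$.

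We now have a Hopf algebra map $\mathcal U\to H$. It is an isomorphism modulo $\hbar$ by Corollary 5. Its source is complete and separated and its target is topologically free, so it is an isomorphism. ∎

**Proof of Theorem A.** Apply Lemma 7 to $\mathfrak h\oplus ke_i=\mathfrak s(\mathfrak h,\alpha_i,t_i)$ and put $E_i=X$. Apply it to $\mathfrak h\oplus kf_i=\mathfrak s(\mathfrak h,-\alpha_i,t_i)$ and put $F_i=XK_i^{-1}$.

By (Q1), these elements lie in $\mathsf Q(\mathfrak b_+)$ and $\mathsf Q(\mathfrak b_-)$ respectively, and they satisfy (4) and (7) in $\mathsf Q(\mathfrak g)$. Proposition 8 gives $\mathcal U\cong\mathsf Q(\mathfrak g)$. The resulting maps $\mathcal U_\pm\to\mathsf Q(\mathfrak b_\pm)$ are isomorphisms by Corollary 5, in the same way.

It remains to prove the uniqueness of the quasitriangular structure. Suppose another structure of the stated form differs from $R^{st}$. Let $Y\ne0$ be a component of the difference, of bidegree $(\beta,-\beta)$ with $\operatorname{ht}\beta$ minimal. Then $\beta>0$, and (9) gives
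$$(\Delta\otimes1)Y=Y_{13}(q^{\Omega_0})_{23}+(q^{\Omega_0})_{13}Y_{23},\qquad Y(F_j\otimes1)=(F_j\otimes K_j^{-1})Y.$$
So the leading term of $Y$ lies in $\mathfrak g_\beta\otimes U(\mathfrak g)$ and commutes with every $f_j\otimes1$. But an element of $\mathfrak g_\beta$ that commutes with every $f_j$ is orthogonal to $\sum_j[f_j,\mathfrak b_-]\supset\mathfrak g_{-\beta}$, and so is zero. This contradiction finishes the proof. ∎

## 6. Other descriptions of $\mathcal U$, and consequences

**The double.** By Theorem A, $\mathcal U_+$ is a graded quantization of $\mathfrak b_+$. Drinfeld's construction [D1, §13] makes its restricted double, with the two copies of $\mathfrak h$ identified, a quantization of $\mathfrak g$. This double contains $\mathfrak h$, the $E_i$ and the dual generators $F_i$, which satisfy (4) and (7). Proposition 8 thus confirms that it is $\mathcal U$, as in the wording of [EK6, Theorem 3.7].

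**Serre relations.** Let $A$ be a generalized Cartan matrix. The quantum Serre elements lie in $\mathrm{Rad}$ [L, 1.4.3]. Their reductions generate the kernel of $T/\hbar T\to U(\mathfrak n_+)$, by the Gabber–Kac theorem [K, Theorem 9.11]. By Lemma 4 and Nakayama's lemma, they generate $\mathrm{Rad}$. So $\mathcal U$ has the familiar Serre presentation in this case.

**Consequences.** Theorem A shows that $\mathcal U$ is a flat deformation of $U(\mathfrak g)$. Theorem B shows that classical and quantum irreducible highest weight modules have the same characters. With the Knizhnik–Zamolodchikov associator, Theorem B also gives the Drinfeld–Kohno theorem for $\mathfrak g(A)$.

We have bypassed the general Theorem 4.1 of [EK6] and do not reprove it. Nor do we treat that paper's supplementary variants for numerical $\hbar$ and for the auxiliary algebra $\tilde{\mathfrak g}'$.
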